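\documentclass[12pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage[a4paper]{geometry}
\usepackage{amssymb}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\def\quot{/\!\!/}
\def\C{\mathbb{C}}
\def\Z{\mathbb{Z}}
\def\M{\mathcal{M}}
\def\Rep{\mathcal{R}}
\def\hom{\mathsf{Hom}}
\def\SL{\mathrm{SL}}
\def\GL{\mathrm{GL}}
\def\SU{\mathrm{SU}}
\DeclareMathOperator{\tr}{tr}

\title[Twist classes and mixed Hodge structures]{Twist classes and mixed Hodge structures for representations of nilpotent groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\Gamma$ be a finitely generated nilpotent group and $G$ a connected complex reductive group. We give a short proof of the theorem of Florentino, Lawton and Silva describing the mixed Hodge structures on the identity components of $\hom(\Gamma,G)$ and $\hom(\Gamma,G)\quot G$. It rests on the fact that a representation with closed orbit can be twisted into one with finite image. It needs no reduction to the case $\Gamma=\Z^{r}$ and no retraction onto the representations in a compact group. The same argument applies to every connected component.
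\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $G$ be a connected complex reductive group, with maximal torus $T$ and Weyl group $W$, and let $\Gamma$ be a finitely generated nilpotent group. Write $\Rep_{\Gamma}G:=\hom(\Gamma,G)$ for the representation variety and $\M_{\Gamma}G:=\Rep_{\Gamma}G\quot G$ for the character variety. Let $\Rep_{\Gamma}^{0}G$ and $\M_{\Gamma}^{0}G=\Rep_{\Gamma}^{0}G\quot G$ be the connected components of the trivial representation. Their mixed Hodge structures (MHS) were found by Florentino, Lawton and Silva \cite{FLS}, extending computations in \cite{RS} and \cite{FS}. The purpose of this article is to give a simpler proof of their results.

To state them, let $r$ be the \emph{abelian rank} of $\Gamma$, that is, the rank of $\Gamma_{Ab}:=\Gamma/[\Gamma,\Gamma]$. Fix an isomorphism $\Gamma_{Ab}/\text{torsion}\cong\Z^{r}$. For any torus $S\subset G$, it identifies $S^{r}=\hom(\Z^{r},S)$ with a closed subvariety of $\Rep_{\Gamma}^{0}G$. In particular, there are morphisms
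\begin{align*}
\varphi&:(G/T)\times_{W}T^{r}\to\Rep_{\Gamma}^{0}G, & [gT,\tau]&\mapsto g\tau g^{-1},\\
\chi&:T^{r}/W\to\M_{\Gamma}^{0}G, & [\tau]&\mapsto[\tau].
\end{align*}
A variety is of \emph{Hodge--Tate type} when its mixed Hodge numbers $h^{k,p,q}$ vanish for $p\neq q$.

\begin{thm}[{\cite[Theorem 1.1]{FLS}}]\label{thm:MHS}
The morphisms $\varphi$ and $\chi$ induce isomorphisms of mixed Hodge structures on rational cohomology. The varieties $\Rep_{\Gamma}^{0}G$ and $\M_{\Gamma}^{0}G$ are of Hodge--Tate type.
\end{thm}

The mixed Hodge numbers of $X$ are recorded by $\mu_{X}:=\sum h^{k,p,q}(X)\,t^{k}u^{p}v^{q}$. Let $A_{g}$ denote the action of $g\in W$ on $\mathfrak{t}^{*}\cong H^{1}(T,\C)$, and let $d_{1},\ldots,d_{m}$ be the degrees of the basic invariants of this action, where $m=\dim T$.

\begin{thm}[{\cite[Theorem 1.3]{FLS}}]\label{thm:mu}
The mixed Hodge polynomials are
\begin{align}
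\mu_{\Rep_{\Gamma}^{0}G} & =\frac{1}{|W|}\prod_{i=1}^{m}\bigl(1-(t^{2}uv)^{d_{i}}\bigr)\sum_{g\in W}\frac{\det(I+tuv\,A_{g})^{r}}{\det(I-t^{2}uv\,A_{g})},\label{eq:muR}\\
\mu_{\M_{\Gamma}^{0}G} & =\frac{1}{|W|}\sum_{g\in W}\det(I+tuv\,A_{g})^{r}.\label{eq:muM}
\end{align}
\end{thm}

The substance of both theorems is that $\varphi$ and $\chi$ are isomorphisms on cohomology. In \cite{FLS} this is deduced from the following results, where $K\subset G$ is a maximal compact subgroup.
\begin{enumerate}
\item[(a)] $\hom(\Gamma,G)$ deformation retracts onto $\hom(\Gamma,K)$, and likewise for the quotients \cite{Be} (see \cite{PS,FL} for abelian $\Gamma$). Bergeron's proof characterizes the minimal vectors as the representations by normal matrices, applies the Neeman--Schwarz retraction \cite{Ne,Sc}, which depends on a \L ojasiewicz inequality, and then rescales eigenvalues.
\item[(b)] $\hom^{0}(\Gamma,K)=\hom^{0}(\Z^{r},K)$. This is proved in \cite{BS} by a fiber bundle construction and induction along the lower central series.
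\item[(c)] Each tuple in $\hom^{0}(\Z^{r},K)$ lies in a torus. This is \cite[Lemma 4.2]{Ba}, taken there from the description of components in \cite{BFM,KS}.
\item[(d)] Baird's computation of the cohomology of $\hom^{0}(\Z^{r},K)$ \cite{Ba}.
\end{enumerate}
Recent work on commuting tuples also goes through the compact group \cite[\S2]{GH}. For the character variety alone, it is shown in \cite[\S2.1]{BFG}, for fundamental groups of projective manifolds, that $\chi$ is a homeomorphism. That argument also begins with a reduction to $\Z^{r}$, the case in which $\chi$ was studied by Sikora \cite{Sik}.

Our proof uses none of (a)--(c), and has three steps. First, given $\rho$ with closed orbit and a maximal torus $S$ of its centralizer, we form the \emph{twist class} $\rho S^{r}$. It contains a representation with finite image, so the twist classes cut $\M_{\Gamma}^{0}G$ into countably many disjoint closed sets. By path-connectedness there is only one, the image of $T^{r}$. This replaces (b), (c) and the theorem on normal matrices, and settles the case of the character variety. Second, a short estimate shows that $\Rep_{\Gamma}^{0}G$ has the cohomology of the zero set of a moment map, with no need for the gradient flow to converge. Third, that zero set is $K\cdot T^{r}$, to which the fiber argument behind (d) applies directly. We quote only classical general theorems, stated in Section \ref{sec:prelim}, none of which concerns nilpotent groups or commuting tuples.

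Several of the ideas have earlier sources. Twisting to a finite image is due, for irreducible representations in $\GL(n,\C)$, to Lubotzky and Magid \cite[\S6]{LM}. Almost commuting tuples in compact groups are sorted by the maximal torus of their centralizer in \cite[\S2]{BFM}. Countability is played against connectedness, for characteristic polynomials, in \cite[\S2.1]{BFG}. The use of the theorems of Richardson and Kempf--Ness in this problem is Bergeron's, and the idea of flowing only into a neighborhood of the zero set goes back to Neeman \cite{Ne}. The third step is Baird's argument, and the final character computation is that of \cite{RS,FS,FLS}.

Twist classes are studied in Section \ref{sec:comp}. Theorems \ref{thm:MHS} and \ref{thm:mu} are proved in Section \ref{sec:rep} for the representation variety and in Section \ref{sec:char} for the character variety. Section \ref{sec:other}, which is not needed for these theorems, treats the remaining components.

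\section{Character Varieties and Their Cohomology}\label{sec:prelim}

\subsection{Character Varieties}

We realize $G$ as a closed subgroup of $\SL(n,\C)$ that is stable under the conjugate transpose $g\mapsto g^{*}$, with $T$ consisting of diagonal matrices. Then $K:=G\cap\SU(n)$ is a maximal compact subgroup, with maximal torus $T_{K}:=T\cap K$ and Weyl group $W$. The centralizer of $T_{K}$ in $G$ is $T$.

Generators $\gamma_{1},\ldots,\gamma_{\ell}$ of $\Gamma$ embed $\Rep_{\Gamma}G$ as a closed subvariety of the vector space $V:=\mathrm{Mat}_{n}(\C)^{\ell}$. We write $g\cdot x$ for simultaneous conjugation on $V$, and $G_{x}$, $K_{x}$ for stabilizers. Topological terms refer to the Euclidean topology unless stated otherwise. The connected components of $\Rep_{\Gamma}G$ are path-connected, $G$-stable closed subvarieties. Each fiber of the quotient map $\pi:\Rep_{\Gamma}G\to\M_{\Gamma}G$ contains exactly one closed orbit, and representations with closed orbit are called \emph{polystable}.

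Give $V$ the inner product $\langle x,y\rangle=\operatorname{Re}\sum_{i}\tr(x_{i}y_{i}^{*})$. Let $\mathfrak{p}$ be the space of Hermitian matrices in the Lie algebra of $G$, with $\langle\xi,\eta\rangle=\tr(\xi\eta)$. Each $\xi\in\mathfrak{p}$ acts on $V$ by the symmetric operator $\xi\cdot x=([\xi,x_{i}])_{i}$. The \emph{moment map} $\Phi:V\to\mathfrak{p}$ is defined by
\begin{equation}\label{eq:moment}
\langle\Phi(x),\xi\rangle=\langle\xi\cdot x,x\rangle=\sum_{i}\tr\bigl(\xi\,[x_{i},x_{i}^{*}]\bigr).
\end{equation}
It vanishes on tuples of normal matrices, and in particular on $T^{r}$. We use three facts about orbits.

\begin{enumerate}
\item[(F1)] A representation $\rho$ is polystable if and only if the Zariski closure of $\rho(\Gamma)$ has reductive identity component \cite[Theorem 3.6]{Ri}.
\item[(F2)] A finite group has only finitely many homomorphisms to $G$ up to conjugacy, because their orbits are open \cite{We}.
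\item[(F3)] If $\Phi(x)=0$, then $G\cdot x$ is closed and $(G\cdot x)\cap\Phi^{-1}(0)=K\cdot x$ \cite{KN}.
\end{enumerate}

\subsection{Topology and Mixed Hodge Structures}

Cohomology has rational coefficients unless indicated, and a space is \emph{acyclic} if it has the cohomology of a point.

\begin{enumerate}
\item[(F4)] A partition of $[0,1]$ into at most countably many nonempty closed sets has a single member \cite{Si}. Hence the same holds for any path-connected space.
\item[(F5)] A pair of compact semialgebraic sets can be triangulated \cite[Theorem 9.2.1]{BCR}. So the smaller set is a deformation retract of an open neighborhood in the larger one.
\item[(F6)] A proper surjection of locally compact metrizable spaces with acyclic fibers is an isomorphism on cohomology \cite[Theorem 6.9.15]{Sp}. Here Alexander cohomology is meant; our spaces and fibers are locally contractible, so it agrees with singular cohomology.
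\item[(F7)] The flag manifold $K/T_{K}$ of a compact connected group has $|W|$ cells, all of even dimension. As a $W$-module, $H^{2j}(K/T_{K},\C)$ is the degree $j$ part of the coinvariant algebra $Q$ of $\mathrm{Sym}\,\mathfrak{t}^{*}$ \cite{Bo}, and $\mathrm{Sym}\,\mathfrak{t}^{*}\cong(\mathrm{Sym}\,\mathfrak{t}^{*})^{W}\otimes Q$ as graded $W$-modules \cite{Ch}.
\end{enumerate}

Deligne's MHS \cite{De} is functorial and compatible with cup products and the K\"unneth formula. A morphism of varieties that is bijective on cohomology induces an isomorphism of MHS. For a finite group $F$ acting algebraically on an affine variety $X$, we have $H^{*}(X/F)=H^{*}(X)^{F}$ as MHS.

\section{Connected Components}\label{sec:comp}

Let $\rho\in\Rep_{\Gamma}G$ be polystable, and let $S$ be a maximal torus of $G_{\rho}$. For $\tau\in S^{r}$, the pointwise product $\rho\tau$ is again a representation. We call
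\[
C=\rho S^{r}:=\{\rho\tau\mid\tau\in S^{r}\}
\]
a \emph{twist class} with torus $S$. It is a connected closed subvariety of $\Rep_{\Gamma}G$. For example, $T^{r}$ is a twist class of the trivial representation.

\begin{lem}\label{lem:twist}
Let $C=\rho S^{r}$ be a twist class. Then:
\begin{enumerate}
\item every $\rho'\in C$ is polystable, and $S$ is a maximal torus of $G_{\rho'}$;
\item $C$ contains a representation with finite image;
\item the restriction $\pi|_{C}$ is proper.
\end{enumerate}
\end{lem}

\begin{proof}
The Zariski closure $H$ of $\rho(\Gamma)$ is nilpotent, so its identity component $H^{0}$ is a torus by (F1). As in \cite[\S2.3]{Be}, this torus is central in $H$. Indeed, let $h\in H$ act on the Lie algebra of $H^{0}$ by the operator $a$. Then $a$ has finite order, since a power of $h$ lies in $H^{0}$. Also $a-1$ is nilpotent, being the differential of $y\mapsto hyh^{-1}y^{-1}$. Hence $a=1$.

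Since $S$ centralizes $H$, it follows that $H^{0}S$ is a torus in $G_{\rho}$, and so $H^{0}\subset S$. Thus all members of $C$ take values in the algebraic group $E:=HS$, in which \emph{$S$ is central and of finite index}.

(1) The identity component of an algebraic subgroup of $E$ is a torus, so $\rho'=\rho\tau$ is polystable by (F1). A torus containing $S$ commutes with $\tau(\Gamma)$, so it centralizes $\rho\tau$ if and only if it centralizes $\rho$.

(2) The map $y\mapsto y^{[E:S]}$ is a homomorphism $E\to S$, namely the transfer to a central subgroup \cite[10.1.3]{Ro}. Let $e$ be $[E:S]$ times the order of the torsion subgroup of $\Gamma_{Ab}$. Then $y\mapsto y^{e}$ is a homomorphism $E\to S$, and its kernel is finite because it meets $S$ in a finite group. By the choice of $e$, the homomorphism $\rho^{e}:\Gamma\to S$ belongs to $S^{r}$. A torus is divisible, so $\rho^{e}=\tau_{0}^{e}$ for some $\tau_{0}\in S^{r}$. Then $\sigma:=\rho\tau_{0}^{-1}$ takes values in that finite kernel.

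(3) We have $C=\sigma S^{r}$ and $(\sigma\tau)^{e}=\tau^{e}$. The characteristic polynomials of the matrices $\tau(\gamma_{i})^{e}$ are therefore continuous functions of $\pi(\sigma\tau)$, defined on all of $\M_{\Gamma}G$. If $\pi(\sigma\tau)$ stays in a compact set, the eigenvalues of the $\tau(\gamma_{i})$ stay bounded. As $S$ is a closed diagonalizable subgroup of $\SL(n,\C)$, this confines $\tau$ to a compact set.
\end{proof}

\begin{thm}\label{thm:comp}
Any two twist classes in the same connected component $X$ of $\Rep_{\Gamma}G$ are conjugate. In particular, every closed orbit in $\Rep_{\Gamma}^{0}G$ meets $T^{r}$.
\end{thm}

\begin{proof}
Suppose first that the images under $\pi$ of two twist classes meet. Their members are polystable, so after conjugating one class we may assume that they share a point $\rho$. By Lemma \ref{lem:twist}(1), they are $\rho S_{1}^{r}$ and $\rho S_{2}^{r}$ for maximal tori $S_{1},S_{2}$ of $G_{\rho}$. These tori are conjugate in $G_{\rho}$, so the two classes are conjugate and have the same image.

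Hence the images of the twist classes in $X$ form a partition of the path-connected space $\pi(X)$. They are closed by Lemma \ref{lem:twist}(3). By Lemma \ref{lem:twist}(2), each contains a point $\pi(\sigma)$ with $\sigma(\Gamma)$ finite. There are at most countably many such points, by (F2) and because $\Gamma$ has at most countably many subgroups of finite index. By (F4) the partition has a single member, and the first paragraph applies.
\end{proof}

Nilpotency will play no further role.

\section{Mixed Hodge Structure on the Representation Variety}\label{sec:rep}

\subsection{The Two Models}

We begin with the sources of $\varphi$ and $\chi$. Since $K\subset G$ and $T_{K}\subset T$ are homotopy equivalences, so is the $W$-equivariant inclusion $K/T_{K}\subset G/T$.

\begin{prop}\label{prop:models}
The varieties $(G/T)\times_{W}T^{r}$ and $T^{r}/W$ are of Hodge--Tate type. Their mixed Hodge polynomials are the right hand sides of \eqref{eq:muR} and \eqref{eq:muM}, respectively.
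\end{prop}

\begin{proof}
For a Borel subgroup $B\supset T$, the morphism $G/T\to G/B$ is a bundle of affine spaces, and $H^{*}(G/B)$ is spanned by Schubert classes. So $G/T$ has no odd cohomology, and $H^{2j}(G/T)$ has type $(j,j)$. Also, $H^{k}(T^{r})=\bigwedge^{k}H^{1}(T^{r})$ has type $(k,k)$. Thus the summand $[H^{2j}(G/T)\otimes H^{k}(T^{r})]^{W}$ contributes its dimension times $(t^{2}uv)^{j}(tuv)^{k}$ to the first polynomial, and $H^{k}(T^{r})^{W}$ contributes its dimension times $(tuv)^{k}$ to the second.

The graded traces of $g\in W$ are
\[
\sum_{k}\tr\bigl(g\,|\,H^{k}(T^{r})\bigr)z^{k}=\det(I+zA_{g})^{r}
\]
and, by (F7),
\[
\sum_{j}\tr\bigl(g\,|\,H^{2j}(G/T)\bigr)w^{j}=\frac{\prod_{i}(1-w^{d_{i}})}{\det(I-wA_{g})}.
\]
Set $z=tuv$ and $w=t^{2}uv$. Averaging the product of these traces over $W$ gives \eqref{eq:muR}, and averaging the first alone gives \eqref{eq:muM}.
\end{proof}

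\subsection{The Zero Set of the Moment Map}

The following weak form of the Neeman--Schwarz theorem is enough for us, and has an elementary proof.

\begin{lem}\label{lem:flow}
Let $X\subset V$ be a $G$-stable closed subvariety and $Z:=X\cap\Phi^{-1}(0)$. The inclusion $Z\subset X$ is an isomorphism on cohomology.
\end{lem}

\begin{proof}
Let $x(s)$ solve $\dot{x}=-\Phi(x)\cdot x$. This vector field vanishes on $Z$ and is tangent to the $G$-orbits, so its flow fixes $Z$ and preserves $X$. By \eqref{eq:moment}, we have $\frac{d}{ds}\langle\Phi(x),\xi\rangle=2\langle\xi\cdot x,\dot{x}\rangle$ for fixed $\xi\in\mathfrak{p}$, and
\[
\frac{d}{ds}|x|^{2}=-2|\Phi(x)|^{2},\qquad\frac{d}{ds}|\Phi(x)|^{2}=4\langle\Phi(x)\cdot x,\dot{x}\rangle=-4|\dot{x}|^{2}.
\]
So neither $|x|$ nor $|\Phi(x)|$ increases. The flow therefore exists for all $s\geq0$, and integrating the first identity gives
\begin{equation}\label{eq:decay}
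2s\,|\Phi(x(s))|^{2}\leq|x(0)|^{2}.
\end{equation}

Let $X_{c}$ and $Z_{c}$ be the intersections of $X$ and $Z$ with the ball $|x|\leq c$. By (F5), $Z_{c}$ has an open neighborhood $U\subset X_{c}$ with $H_{*}(U,Z_{c})=0$. On the compact set $X_{c}\setminus U$, the function $|\Phi|$ is bounded away from zero. By \eqref{eq:decay}, the flow at a large time $s$ maps all of $X_{c}$ into $U$. The identity of the pair $(X_{c},Z_{c})$ is thus homotopic to a map that factors through $(U,Z_{c})$, whence $H_{*}(X_{c},Z_{c})=0$. Every singular chain lies in some ball, so $H_{*}(X,Z)=0$.
\end{proof}

\subsection{Comparison with the Smooth Model}

\begin{thm}\label{thm:rep}
The morphism $\varphi$ is an isomorphism on cohomology.
\end{thm}

\begin{proof}
The set $Z:=\Rep_{\Gamma}^{0}G\cap\Phi^{-1}(0)$ contains $T^{r}$. By (F3), the orbit of any point of $Z$ is closed, so it meets $T^{r}$ by Theorem \ref{thm:comp}. The second part of (F3) now gives
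\[
Z=K\cdot T^{r}.
\]
Hence $\varphi$ restricts to a surjection
\[
\psi:(K/T_{K})\times_{W}T^{r}\to Z,
\]
which is proper since $K$ is compact and $T^{r}$ is closed in $V$. The inclusion of its source in $(G/T)\times_{W}T^{r}$ is an isomorphism on cohomology, and so is the inclusion $Z\subset\Rep_{\Gamma}^{0}G$, by Lemma \ref{lem:flow}. By (F6) and $K$-equivariance, it suffices to show that $\psi^{-1}(\tau)$ is acyclic for $\tau\in T^{r}$.

Here we follow \cite[\S3]{Ba}. The fiber is the set of cosets $kN_{K}(T_{K})$ such that $k^{-1}\cdot\tau\in T^{r}$. Since $T$ is the centralizer of $T_{K}$, this condition says that $kT_{K}k^{-1}$ lies in the compact connected group $L:=(K_{\tau})^{0}$. So the fiber is the space $L/N_{L}(T_{K})$ of maximal tori of $L$. This is the quotient of $L/T_{K}$ by a free action of the Weyl group of $L$. By (F7) it has no odd cohomology and has Euler characteristic $1$, so it is acyclic.
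\end{proof}

As $\varphi$ is algebraic, it induces an isomorphism of MHS. With Proposition \ref{prop:models}, this proves Theorems \ref{thm:MHS} and \ref{thm:mu} for $\Rep_{\Gamma}^{0}G$.

\begin{rem}
The morphism $\varphi$ need not be dominant. For $G=\GL(6,\C)$ and $\Gamma=\Z^{11}$ its source has dimension $96$. The tuples of matrices $\left(\begin{smallmatrix}I&B_{i}\\0&I\end{smallmatrix}\right)$, with $3\times3$ blocks, form an affine space of dimension $99$ in $\Rep_{\Gamma}^{0}G$. So the dimension formula that accompanies the result in \cite[Theorem 4.4]{FLS} applies to the smooth model, but not in general to $\Rep_{\Gamma}^{0}G$. It is no part of Theorems \ref{thm:MHS} and \ref{thm:mu}.
\end{rem}

\section{Mixed Hodge Structure on the Character Variety}\label{sec:char}

The comparison for the quotient uses only Section \ref{sec:comp}.

\begin{thm}\label{thm:char}
The morphism $\chi:T^{r}/W\to\M_{\Gamma}^{0}G$ is a homeomorphism.
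\end{thm}

\begin{proof}
It is surjective by Theorem \ref{thm:comp} and proper by Lemma \ref{lem:twist}(3), so we need only check injectivity. If $\tau,\tau'\in T^{r}$ have the same image, then $\tau'=g\cdot\tau$ for some $g\in G$, as both are polystable. Now $T$ and $gTg^{-1}$ are maximal tori of $G_{\tau'}$, so $hg$ normalizes $T$ for some $h\in G_{\tau'}$. Since $\tau'=hg\cdot\tau$, the two points lie in one $W$-orbit.
\end{proof}

Hence $\chi$ induces an isomorphism of MHS, and Proposition \ref{prop:models} completes the proof of Theorems \ref{thm:MHS} and \ref{thm:mu}.

\section{Other Components}\label{sec:other}

In \cite[\S6]{FLS}, the remaining components are treated for $\Gamma=\Z^{r}$ and $G=\SL(p,\C)^{m}/\Z_{p}$. The proof above handles them for all $\Gamma$ and $G$, once $T^{r}$ is replaced by another twist class.

\begin{thm}
Every connected component $X$ of $\Rep_{\Gamma}G$ contains a twist class $C$, with torus $S$, with the following properties. If $N$ is the stabilizer of $C$ in $N_{G}(S)$, then $F:=N/S$ is finite, $C/F\to X\quot G$ is a homeomorphism, and $(G/S)\times_{F}C\to X$ induces an isomorphism of MHS. Consequently, $\Rep_{\Gamma}G$ and $\M_{\Gamma}G$ are of Hodge--Tate type.
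\end{thm}

\begin{proof}
By Lemma \ref{lem:twist}(2), there is $\sigma\in X$ with finite image, say of order $e$. After conjugation, $\sigma(\Gamma)\subset K$, and then $G_{\sigma}$ is the complexification of $K_{\sigma}$. Let $S$ be the complexification of a maximal torus $S_{K}$ of $K_{\sigma}$, and put $C=\sigma S^{r}$.

The connected group $N^{0}$ normalizes $S$, so it centralizes $S$. It moves $\sigma$ within the finite set $\{\sigma\tau\mid\tau\in S^{r},\ \tau^{e}=1\}$, so it fixes $\sigma$. Since $S$ is its own centralizer in $(G_{\sigma})^{0}$, we get $N^{0}=S$, and $F$ is finite. The involution $g\mapsto(g^{*})^{-1}$ preserves $S$ and $C$, hence $N$. The polar decomposition of $N$ then gives $F=(N\cap K)/S_{K}$.

Suppose that $\rho\in C$ and $g^{-1}\cdot\rho\in C$. By Lemma \ref{lem:twist}(1), $S$ and $gSg^{-1}$ are maximal tori of $G_{\rho}$, and $g\cdot C=\rho\,(gSg^{-1})^{r}$. So $g\in G_{\rho}N$, and the proof of Theorem \ref{thm:char} applies to $C/F$. If moreover $g\in K$, then $S_{K}$ and $gS_{K}g^{-1}$ are maximal tori of $L:=(K_{\rho})^{0}$, so $g\in L\,(N\cap K)$. The fiber over $\rho$ of
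\[
(K/S_{K})\times_{F}C\to K\cdot C
\]
is therefore the acyclic space $L/N_{L}(S_{K})$. The members of $C$ take values in normal matrices, so $K\cdot C=X\cap\Phi^{-1}(0)$ by (F3) and Theorem \ref{thm:comp}. We conclude as in Theorem \ref{thm:rep}.

Finally, $C\cong S^{r}$ is of Hodge--Tate type. So is $G/S$, by the Gysin sequence, because it is an iterated principal $\C^{*}$-bundle over $G/T'$ for a maximal torus $T'\supset S$. The property passes to products and to finite quotients.
\end{proof}

\end{document}
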